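\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An optimal Hardy inequality]{An optimal one-dimensional Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Laptev and Weidl showed that in Hardy's inequality on the halfline one may replace $|u(r)|/r$ by $\sup_s |u(s)|/\max\{r,s\}$ without changing the constant. We prove that the maximum can be replaced by a weighted arithmetic mean, and that the resulting left side is the largest possible one that is monotone in $|u|$. We also solve their open problem of finding a weighted inequality equivalent to theirs. Finally, we compute the sharp $L^p$--$L^q$ constant for every log-concave kernel under the supremum and all $1<p\leq q<\infty$.
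\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $p'=p/(p-1)$, and let $\F$ be the set of locally absolutely continuous, complex functions $u$ on $(0,\infty)$ with $\liminf_{r\to0}|u(r)|=0$. Hardy's inequality says that
\begin{equation}\label{eq:hardy}
\int_0^\infty \frac{|u(r)|^p}{r^p}\,dr \leq (p')^p \int_0^\infty |u'(r)|^p\,dr
\qquad\text{for all}\ u\in\F \,,
\end{equation}
and that $(p')^p$ cannot be lowered; see \cite{OpKu}. Frank, Laptev and Weidl \cite[Theorem 1]{FLW} discovered that the left side can nevertheless be enlarged:
\begin{equation}\label{eq:flw}
\int_0^\infty \sup_{s>0} \frac{|u(s)|^p}{\max\{r,s\}^p}\,dr \leq (p')^p \int_0^\infty |u'(r)|^p\,dr
\qquad\text{for all}\ u\in\F \,.
\end{equation}
Our first result determines how far one can go in this direction.

\begin{theorem}\label{main}
Let $1<p<\infty$. Then, for all $u\in\F$,
\begin{equation}\label{eq:main}
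\int_0^\infty \sup_{s>0} \frac{|u(s)|^p}{\big(\frac rp+\frac s{p'}\big)^p}\,dr \leq (p')^p \int_0^\infty |u'(r)|^p\,dr \,.
\end{equation}
If the right side is finite, equality holds if and only if $u$ is a constant multiple of a nonnegative concave function. Moreover, for all $u\in\F$,
\begin{equation}\label{eq:identity}
\int_0^\infty \sup_{s>0} \frac{|u(s)|^p}{\big(\frac rp+\frac s{p'}\big)^p}\,dr
= (p')^p \min\left\{ \int_0^\infty |v'|^p\,dr :\ v\in\F\,,\ |v|\geq|u| \right\}.
\end{equation}
\end{theorem}

Since $\frac rp+\frac s{p'}<\max\{r,s\}$ for $r\neq s$, this strengthens \eqref{eq:flw}. For instance, if $u(r)=\min\{r,1\}$, then the left sides of \eqref{eq:hardy} and \eqref{eq:flw} both equal $p'$, while that of \eqref{eq:main} equals $(p')^p$. For $p=2$ the new inequality reads
$$
\int_0^\infty \sup_{s>0} \frac{|u(s)|^2}{(r+s)^2}\,dr \leq \int_0^\infty |u'(r)|^2\,dr \,.
$$
An immediate consequence of \eqref{eq:identity} is that there is no further improvement of this kind.

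\begin{corollary}\label{optimal}
Let $\Phi:\F\to[0,\infty]$ satisfy $\Phi(u)\leq\Phi(v)$ whenever $|u|\leq|v|$, as well as $\Phi(u)\leq (p')^p\int_0^\infty|u'|^p\,dr$ for all $u\in\F$. Then, for every $u\in\F$, $\Phi(u)$ is at most the left side of \eqref{eq:main}.
\end{corollary}

Our second result solves the open problem posed in \cite[Sections 1 and 3]{FLW}. It asks for a weighted Hardy inequality equivalent to \eqref{eq:flw} or, in other words, for the value of
$$
B(W):=\sup\left\{ \int_0^\infty fW\,dr:\ f\geq0\,,\ \mu(f)\leq1\right\},
\quad
\mu(f):=\int_0^\infty \sup_{s>0}\frac{f(s)}{\max\{r,s\}^p}\,dr \,,
$$
where $W\geq 0$ is measurable. Let $\mathcal L$ be the space of real, measurable functions $U$ with $\int_0^\infty|U|\min\{1,r^p\}\,dr<\infty$. Since $\mu(\min\{1,r^p\})=p'$, we have $B(W)=\infty$ unless $W\in\mathcal L$. For $U\in\mathcal L$, of arbitrary sign, we put
$$
\overline B(U):=\sup_{s>0}s^{p-1}\int_s^\infty U(t)\,dt \,,
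\qquad
\underline B(U):=\sup_{s>0}s^{-1}\int_0^s U(t)\,t^p\,dt \,.
$$
These quantities take values in $(-\infty,\infty]$.

\begin{theorem}\label{dual}
Let $1<p<\infty$ and $0\leq W\in\mathcal L$. Then
\begin{equation}\label{eq:dual}
B(W)=\min\left\{ (p-1)\,\overline B(W_1)+\underline B(W_2):\ W_1,W_2\in\mathcal L\,,\ W_1+W_2=W\right\}.
\end{equation}
Moreover, for $0\leq\lambda<\infty$ one has $B(W)\leq\lambda$ if and only if the equation
\begin{equation}\label{eq:ode}
rZ'+\max\{Z,(1-p)Z\}=\lambda-r^pW
\end{equation}
has a bounded, locally absolutely continuous solution on $(0,\infty)$. Inequality \eqref{eq:flw} is equivalent to the validity, for all such $W$, of
\begin{equation}\label{eq:weighted}
\int_0^\infty W|u|^p\,dr\leq (p')^p\,B(W)\int_0^\infty|u'|^p\,dr \,.
\end{equation}
\end{theorem}

The choices $W_2=0$ and $W_1=0$ in \eqref{eq:dual} turn \eqref{eq:weighted} into the two inequalities of Tomaselli \cite{To} (for the first see also \cite{Mu}) that are rederived in \cite{FLW}. It is essential that $W_1$ and $W_2$ may change sign. We will also see that $B(W)$ determines the best constant in the weighted inequality up to the factor $(p')^{p-1}<e$; see Remark \ref{twosided}. A second weight can be put on the right side of \eqref{eq:weighted} by the change of variables in \cite[Section 4]{FLW}.

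Inequalities \eqref{eq:hardy}, \eqref{eq:flw} and \eqref{eq:main} all belong to the scale invariant family
\begin{equation}\label{eq:kernel}
\int_0^\infty \sup_{s>0}\left( K\Big(\ln\frac rs\Big)\frac{|u(s)|^q}{s^{q/p'}}\right)\frac{dr}r
\leq C\left(\int_0^\infty|u'(r)|^p\,dr\right)^{q/p},
\qquad u\in\F \,,
\end{equation}
and in each case $K$ is log-concave, that is, $\ln K:\R\to[-\infty,\infty)$ is concave. Our third result gives the sharp constant for all such kernels.

\begin{theorem}\label{kernel}
Let $1<p\leq q<\infty$ and let $K:\R\to[0,\infty)$ be log-concave, bounded, integrable and positive at some point. Put $G(z):=\int_z^\infty K(z')\,dz'$ and, for $\kappa\geq0$,
\begin{equation}\label{eq:lambda}
\Lambda(\kappa):=\sup_{z:\,K(z)>0}\ \frac{\big(\kappa+G(z)\big)^p}{\big(\kappa+G(z)-\frac{p'}qK(z)\big)_+^{p-1}} \,,
\end{equation}
where a quotient with vanishing denominator is $+\infty$. Then the smallest constant in \eqref{eq:kernel} is
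\begin{equation}\label{eq:constant}
C=\begin{cases}
\displaystyle \min_{\kappa\geq0}\Lambda(\kappa) & \text{if}\ q=p \,,\\[2mm]
\displaystyle \left(\frac p{q-p}\int_0^\infty\Lambda(\kappa)^{-\frac q{q-p}}\,d\kappa\right)^{-\frac{q-p}p} & \text{if}\ q>p \,.
\end{cases}
\end{equation}
\end{theorem}

For $K=\1_{\{0\}}$ we have $G=0$, and \eqref{eq:constant} gives the constant of Hardy if $q=p$ and, after evaluating a beta integral, that of Bliss \cite{Bl} if $q>p$. Up to scaling, \eqref{eq:main} is the case $q=p$, $K(z)=e^z(1+e^z)^{-p}$, where the quotient in \eqref{eq:lambda} at $\kappa=0$ does not depend on $z$. There is no inequality \eqref{eq:kernel} for $q<p$. Without log-concavity, \eqref{eq:constant} is only a lower bound, and we have no formula for the sharp constant in that case; see Remark \ref{limits}.

In Section \ref{sec:power} we use Theorem \ref{kernel} to find the sharp constant in \eqref{eq:flw} with every admissible power weight $r^\alpha$. It agrees with the classical Hardy constant only above a threshold, which for $p=2$ is $\alpha=-1/3$.

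We now comment on earlier work. Inequality \eqref{eq:flw} was extended to $\R^d$ with $d<p$ by Roychowdhury, Ruzhansky and Suragan \cite{RRS}, and to sequences in \cite{RS}. Corollary \ref{higher} below strengthens the inequality of \cite{RRS} and covers all $p\neq d$. Weighted inequalities for Hardy operators involving suprema are characterized in \cite{GOP}, and embeddings of cones of quasiconcave functions, to which $B(W)$ is closely related, are studied in \cite{Si}. These works describe norms up to multiplicative constants, whereas we are concerned with exact values.

The proof of \eqref{eq:flw} in \cite{FLW} combines rearrangement with \eqref{eq:hardy}. Our proof of Theorem~\ref{main} uses neither. It is a short level set computation in the spirit of F.~Riesz's treatment of the one-sided maximal function \cite{Ri}. The minimizer in \eqref{eq:identity} is the least concave majorant of $|u|$, which is familiar from Halperin's level function \cite{Ha}. The inequality $\leq$ in \eqref{eq:dual} adapts the layer cake argument of \cite[Section 3]{FLW}, and \eqref{eq:ode} is a piecewise linear relative of the Riccati equation in the classical approach to Hardy inequalities through differential equations \cite{To,OpKu}. We have not found Theorems \ref{main}, \ref{dual} and \ref{kernel} in the literature.


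\section{The main inequality}\label{sec:main}

This section contains the proof of Theorem \ref{main}. Replacing $r$ by $(p-1)r$, we see that the left side of \eqref{eq:main} equals $(p')^p\mathcal M(u)$, where
$$
\mathcal M(u):=(p-1)\int_0^\infty m_u(r)^p\,dr \,,
\qquad
m_u(r):=\sup_{s>0}\frac{|u(s)|}{r+s} \,.
$$
For nondecreasing $u$, the number $m_u(r)$ is the one-sided maximal function of $u'\1_{(0,\infty)}$ at the point $-r$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} For $u\in\F$ and $\lambda>0$ let
$$
e_u(\lambda):=\sup_{s>0}\big(|u(s)|-\lambda s\big)\in[0,\infty] \,.
$$
Then $m_u(r)>\lambda$ if and only if $\lambda r<e_u(\lambda)$. Hence the set $\{m_u>\lambda\}$ has measure $e_u(\lambda)/\lambda$, and
\begin{equation}\label{eq:layer1}
\mathcal M(u)=p(p-1)\int_0^\infty e_u(\lambda)\,\lambda^{p-2}\,d\lambda \,.
\end{equation}
Since $t^p=p(p-1)\int_0^\infty(t-\lambda)_+\lambda^{p-2}\,d\lambda$ for $t\geq 0$, we also have
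\begin{equation}\label{eq:layer2}
\int_0^\infty|u'|^p\,dr=p(p-1)\int_0^\infty\left(\int_0^\infty(|u'|-\lambda)_+\,dr\right)\lambda^{p-2}\,d\lambda \,.
\end{equation}
Thus \eqref{eq:main} follows from the fact that, for all $s>0$,
\begin{equation}\label{eq:key}
|u(s)|-\lambda s\leq\int_0^s(|u'|-\lambda)\,dr\leq\int_0^\infty(|u'|-\lambda)_+\,dr \,.
\end{equation}

\medskip

\emph{Step 2.} If $u\in\F$ is nonnegative and concave, then $u(s)=\int_0^su'\,dr$ with $u'$ nonnegative and nonincreasing. Therefore $e_u(\lambda)=\int_0^\infty(u'-\lambda)_+\,dr$, and equality holds in \eqref{eq:main}, whether or not the two sides are finite.

Conversely, assume that $u'\in L^p$ and that equality holds. Put $u(0):=0$. Since $|u(s)|\leq s^{1/p'}\|u'\|_p$, the value $e_u(\lambda)$ is attained at some $s_\lambda\in[0,\infty)$. By \eqref{eq:layer1} and \eqref{eq:layer2}, for a.e.\ $\lambda$ both inequalities in \eqref{eq:key} are equalities at $s=s_\lambda$. The second equality means that $|u'|\geq\lambda$ a.e.\ on $(0,s_\lambda)$ and $|u'|\leq\lambda$ a.e.\ on $(s_\lambda,\infty)$. The set $\{|u'|=\lambda\}$ is null for all but countably many $\lambda$, so for a.e.\ $\lambda$ we have $\{|u'|>\lambda\}=(0,s_\lambda)$ up to a null set. Thus $|u'|$ agrees a.e.\ with a nonincreasing function. The first equality means that $u'$ has a.e.\ constant argument on $(0,s_\lambda)$. These nested intervals exhaust $\{u'\neq0\}$ up to a null set, so $u'=c\,|u'|$ with a constant $c$. This proves the claim about equality.

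\medskip

\emph{Step 3.} If $v\in\F$ and $|v|\geq|u|$, then $\mathcal M(u)\leq\mathcal M(v)\leq\int_0^\infty|v'|^p\,dr$. To prove \eqref{eq:identity} it remains to find $v$ with equality when $\mathcal M(u)<\infty$. In this case, by \eqref{eq:layer1}, the nonincreasing function $e_u$ is finite and tends to zero at infinity. Hence
$$
v(s):=\inf_{\lambda>0}\big(e_u(\lambda)+\lambda s\big)
$$
is finite and concave, and it satisfies $v\geq|u|$ and $v(0+)=0$. In particular, $v\in\F$. We have $e_v\leq e_u$ by the definition of $v$, and $e_v\geq e_u$ since $v\geq|u|$. Step 2 and \eqref{eq:layer1} now give $\int_0^\infty|v'|^p\,dr=\mathcal M(v)=\mathcal M(u)$.
\end{proof}


\section{A duality formula}\label{sec:dual}

We turn to Theorem \ref{dual} and begin with a reduction. Let $\mathcal Q$ be the set of functions $h\geq0$ on $(0,\infty)$ such that $h$ is nondecreasing, $r^{-p}h$ is nonincreasing and both are bounded. Such functions are locally Lipschitz. For $f\geq0$ put
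$$
\hat f(r):=\sup_{s>0}f(s)\min\{1,(r/s)^p\} \,.
$$
Then $\hat f\geq f$ and $\mu(f)=\int_0^\infty\hat f\,r^{-p}\,dr$. The functions $\min\{\hat f,j,jr^p\}$ belong to $\mathcal Q$ and increase to $\hat f$ as $j\to\infty$, and $\hat h=h$ for $h\in\mathcal Q$. By monotone convergence, $B(W)\leq\lambda$ if and only if
\begin{equation}\label{eq:cone}
\int_0^\infty Wh\,dr\leq\lambda\int_0^\infty h\,\frac{dr}{r^p}
\qquad\text{for all}\ h\in\mathcal Q \,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{dual}]
\emph{Step 1.} We prove $\leq$ in \eqref{eq:dual}. Let $W=W_1+W_2$ with $W_1,W_2\in\mathcal L$, where we may assume that $\overline B(W_1)$ and $\underline B(W_2)$ are finite. For all $s\in(0,\infty)$,
$$
\int_s^\infty W_1\,dr\leq(p-1)\,\overline B(W_1)\int_s^\infty\frac{dr}{r^p} \,,
\qquad
\int_0^sW_2\,r^p\,dr\leq\underline B(W_2)\int_0^sdr \,.
$$
If $h\in\mathcal Q$ and $\tau>0$, then $\{h>\tau\}$ is empty or of the form $(s,\infty)$, and $\{r^{-p}h>\tau\}$ is empty or of the form $(0,s)$. We integrate with respect to $\tau$. Fubini's theorem applies since $\int_0^\infty|W_i|h\,dr<\infty$, and it gives
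$$
\int_0^\infty W_1h\,dr\leq(p-1)\,\overline B(W_1)\int_0^\infty h\,\frac{dr}{r^p} \,,
\qquad
\int_0^\infty W_2h\,dr\leq\underline B(W_2)\int_0^\infty h\,\frac{dr}{r^p} \,.
$$
The sum of these inequalities is \eqref{eq:cone} with $\lambda=(p-1)\overline B(W_1)+\underline B(W_2)$.

\medskip

\emph{Step 2.} Assuming $B(W)\leq\lambda<\infty$, we construct a bounded solution of \eqref{eq:ode}. The nonlinearity is Lipschitz and $W$ is locally integrable, so for each integer $j\geq1$ there is a unique solution $Z_j$ on $[1/j,\infty)$ with $Z_j(1/j)=\lambda$. Since $Z_j'\leq0$ a.e.\ on $\{Z_j\geq\lambda\}$, we have $Z_j\leq\lambda$. Solutions cannot cross, so $Z_{j+1}\leq Z_j$ on $[1/j,\infty)$.

To get a lower bound, fix $R>1/j$ and put
$$
X:=(0,1/j]\cup\{r\in(1/j,R):\ Z_j(r)>0\} \,,
\qquad
h(r):=\exp\left(p\int_1^r\1_X(t)\,\frac{dt}t\right).
$$
Then $h\in\mathcal Q$. It is a multiple of $r^p$ on $(0,1/j)$ and constant on $(R,\infty)$. Almost everywhere on $(1/j,R)$ we have $(p\1_X+1-p)Z_j=\max\{Z_j,(1-p)Z_j\}$ and therefore
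$$
\big(r^{1-p}hZ_j\big)'=(\lambda r^{-p}-W)\,h \,.
$$
Integrating this over $(1/j,R)$ and using \eqref{eq:cone}, we find
$$
R^{1-p}h(R)\left(Z_j(R)+\frac\lambda{p-1}\right)=\lambda\int_0^\infty h\,\frac{dr}{r^p}-\int_{1/j}^RWh\,dr\geq0 \,.
$$
Thus $-\lambda/(p-1)\leq Z_j\leq\lambda$. The monotone limit $Z$ of the $Z_j$ obeys the same bounds and, by dominated convergence in the integrated equation, solves \eqref{eq:ode} on $(0,\infty)$.

\medskip

\emph{Step 3.} Let $Z$ be any bounded solution of \eqref{eq:ode}. With $Z_\pm=\max\{\pm Z,0\}$ we define
$$
W_1:=\big(r^{1-p}Z_-\big)' \,,
\qquad
W_2:=r^{-p}\big(r(\lambda-Z_+)\big)' \,.
$$
Then $W_1+W_2=r^{-p}(\lambda-rZ'-Z_+-(p-1)Z_-)=W$. Moreover, \eqref{eq:ode} gives $|W_i|\leq W+\mathrm{const}\cdot r^{-p}$, so $W_i\in\mathcal L$. Since $Z$ is bounded,
$$
\int_s^\infty W_1\,dr=-s^{1-p}Z_-(s)\leq0 \,,
\qquad
\int_0^sW_2\,r^p\,dr=s\,(\lambda-Z_+(s))\leq\lambda s \,.
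$$
Hence $(p-1)\overline B(W_1)+\underline B(W_2)\leq\lambda$, and Step 1 gives $B(W)\leq\lambda$. This proves the claim about \eqref{eq:ode}. If $B(W)<\infty$, then Steps 2 and 3 with $\lambda=B(W)$ produce a decomposition with equality in \eqref{eq:dual}. If $B(W)=\infty$, then \eqref{eq:dual} holds by Step 1.

\medskip

\emph{Step 4.} The equivalence of \eqref{eq:flw} and \eqref{eq:weighted}, for each fixed $u$, follows once we show that
\begin{equation}\label{eq:bidual}
\mu(f)=\sup\left\{\int_0^\infty fW\,dr:\ W\geq0\,,\ B(W)\leq1\right\}
\end{equation}
for continuous $f\geq0$. The inequality $\geq$ holds by the definition of $B$. For the converse, take points $s_1,\dots,s_N>0$ and split $(0,\infty)$ into Borel sets $A_i$ such that $f(s_k)\max\{r,s_k\}^{-p}$ is largest for $k=i$ when $r\in A_i$. Put
$$
W_\epsilon(s):=\sum_{i=1}^N\epsilon^{-1}\1_{(s_i,s_i+\epsilon)}(s)\int_{A_i}\frac{dr}{\max\{r,s\}^p} \,.
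$$
For every measurable $g\geq0$,
$$
\int_0^\infty gW_\epsilon\,ds=\sum_{i=1}^N\int_{A_i}\frac1\epsilon\int_{s_i}^{s_i+\epsilon}\frac{g(s)}{\max\{r,s\}^p}\,ds\,dr\leq\mu(g) \,,
$$
so $B(W_\epsilon)\leq1$. Taking $g=f$ and using Fatou's lemma as $\epsilon\to0$, we see that the right side of \eqref{eq:bidual} is at least $\int_0^\infty\max_if(s_i)\max\{r,s_i\}^{-p}\,dr$. This integral tends to $\mu(f)$ as the set of points increases to a dense set.
\end{proof}

\begin{remark}\label{twosided}
Let $C(W)$ be the best constant in $\int_0^\infty W|u|^p\,dr\leq C(W)\int_0^\infty|u'|^p\,dr$ for $u\in\F$. Then
$$
p'\,B(W)\leq C(W)\leq(p')^p\,B(W) \,.
$$
The upper bound is \eqref{eq:weighted}. For the lower bound, let $h\in\mathcal Q$ and $u=h^{1/p}$. Then $0\leq u'\leq u/r$, so
$$
\int_0^\infty|u'|^p\,dr\leq\frac1p\int_0^\infty h'\,r^{1-p}\,dr=\frac1{p'}\int_0^\infty h\,\frac{dr}{r^p} \,,
$$
and \eqref{eq:cone} holds with $\lambda=C(W)/p'$. Both bounds are sharp. The upper one is attained for $W=r^{-p}$. For $W=\epsilon^{-1}\1_{(1,1+\epsilon)}$, the choice $h=\min\{1,r^p\}$ and H\"older's inequality give $1\leq p'B(W)\leq C(W)\leq(1+\epsilon)^{p-1}$.

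The last example also shows that signs are needed in \eqref{eq:dual}. For any decomposition with $W_1,W_2\geq0$ the expression there is at least $\min\{p-1,(1+\epsilon)^{-1}\}$, whereas $B(W)\to1/p'<\min\{p-1,1\}$ as $\epsilon\to0$.
\end{remark}


\section{Hardy inequalities with log-concave kernels}\label{sec:kernel}

Throughout this section $p$, $q$ and $K$ are as in Theorem \ref{kernel}. We work in logarithmic variables. For $\theta\in\R$ let
$$
H(\theta):=\sup_{z\in\R}\big(K(z)+\theta G(z)\big) \,,
\qquad
L(\theta):=\left|\frac1{p'}+\frac\theta q\right|^p .
$$
The function $H$ is finite and convex, hence continuous. To $u\in\F$ we associate $w(y):=e^{-qy/p'}|u(e^y)|^q$. Then the left side of \eqref{eq:kernel} equals
$$
J[w]:=\int_\R\sup_{y\in\R}K(x-y)w(y)\,dx \,.
$$
The integrand is $\sup_zK(z)w(x-z)$, so it is lower semicontinuous. Moreover,
$$
E[w]:=\int_{\{w>0\}}w^{p/q}L(w'/w)\,dy=\int_0^\infty\big||u|'\big|^p\,dr\leq\int_0^\infty|u'|^p\,dr \,,
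$$
with equality if $u\geq0$. The next two lemmas allow us to replace the nonlocal functional $J$ by a local one.

\begin{lemma}\label{upper}
If $0\leq w\in C^1_c(\R)$, then $J[w]\leq\int_{\{w>0\}}w\,H(w'/w)\,dy$.
\end{lemma}

\begin{proof}
If $\{K>0\}$ is a single point, both sides equal $(\max K)\int_\R w\,dy$. Otherwise $\{K>0\}$ is a nondegenerate interval, $K$ is continuous in its interior, and the value of $K$ at an endpoint is at most its limit from the interior. Hence the supremum in $J[w]$ may be restricted to rational $y$. By monotone convergence it suffices to bound $\int_\R\max_if_i\,dx$, where $f_i(x):=K(x-y_i)w(y_i)$ and $y_1<\dots<y_N$.

Concavity of $\ln K$ gives the classical total positivity inequality (see \cite{Ka})
$$
f_i(x)f_j(x')\geq f_i(x')f_j(x)\qquad\text{for}\ i<j\,,\ x<x' \,,
$$
because $x-y_i$ and $x'-y_j$ lie between $x-y_j$ and $x'-y_i$ and have the same sum. Let $i(x)$ be the largest index maximizing $f_i(x)$. This index is nondecreasing on the set where the maximum is positive. Indeed, if $x<x'$ lie in this set and $j=i(x)>i(x')=i$, then $f_i(x')f_j(x)>f_j(x')f_j(x)\geq f_j(x')f_i(x)$, a contradiction. Off this set every index is maximizing. So there are $-\infty=x_0\leq x_1\leq\dots\leq x_N=\infty$ in $[-\infty,\infty]$ such that $\max_kf_k=f_i$ on $(x_{i-1},x_i)$.

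Choose $y_0<y_1$ and $y_{N+1}>y_N$ with $w(y_0)=w(y_{N+1})=0$. Put $K(\pm\infty):=0$ and define $G(\pm\infty)$ by continuity. Then
\begin{align*}
\int_\R\max_if_i\,dx&=\sum_{i=1}^Nw(y_i)\big(G(x_{i-1}-y_i)-G(x_i-y_i)\big)\\
&=\sum_{i=0}^N\big(w(y_{i+1})G(x_i-y_{i+1})-w(y_i)G(x_i-y_i)\big)\\
&=\sum_{i=0}^N\int_{y_i}^{y_{i+1}}\big(K(x_i-y)w(y)+G(x_i-y)w'(y)\big)\,dy \,.
\end{align*}
Where $w>0$ the integrand is at most $wH(w'/w)$, also if $x_i=\pm\infty$. Where $w=0$ it vanishes, since $w'=0$ there. As $H\geq0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
If $w>0$ is integrable and $\ln w$ is concave and piecewise affine with finitely many pieces, then $J[w]\geq\int_\R w\,H(w'/w)\,dy$.
\end{lemma}

\begin{proof}
Let $-\infty=y_0<y_1<\dots<y_{N+1}=\infty$ and $\theta_0>\dots>\theta_N$ be such that $w'/w=\theta_i$ on $(y_i,y_{i+1})$. Given a finite, nonempty set $A\subset\R$, let $z_i$ be the largest maximizer of $K+\theta_iG$ in $A$. Then $z_0\leq\dots\leq z_N$. Indeed, $z_i>z_{i+1}$ would give
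$$
K(z_i)-K(z_{i+1})\geq\theta_i\big(G(z_{i+1})-G(z_i)\big)\geq\theta_{i+1}\big(G(z_{i+1})-G(z_i)\big) \,,
$$
so that $z_i$ would be a larger maximizer for $\theta_{i+1}$.

In the supremum in $J[w]$ we choose $y=x-z_i$ if $x\in(y_i+z_i,y_{i+1}+z_i)$, and $y=y_i$ if $x\in(y_i+z_{i-1},y_i+z_i)$. Summing by parts and using $w(\pm\infty)=0$, we obtain
\begin{align*}
J[w]&\geq\sum_{i=0}^NK(z_i)\int_{y_i}^{y_{i+1}}w\,dy+\sum_{i=1}^Nw(y_i)\big(G(z_{i-1})-G(z_i)\big)\\
&=\sum_{i=0}^N\big(K(z_i)+\theta_iG(z_i)\big)\int_{y_i}^{y_{i+1}}w\,dy \,.
\end{align*}
It remains to take the supremum over $A$.
\end{proof}

Next, we compare $H$ and $L$ modulo linear functions. For $\gamma>0$ let
$$
I(\gamma):=\{\kappa\in\R:\ H(\theta)+\kappa\theta\leq\gamma L(\theta)\ \text{for all}\ \theta\in\R\}
$$
and, with $\Theta_+:=(0,q/p]$ and $\Theta_-:=[-q/p',0)$,
$$
D_\pm(\gamma):=\inf_{\theta\in\Theta_\pm}\frac{\gamma L(\theta)-H(\theta)}{|\theta|}\in[-\infty,\infty) \,.
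$$
By differentiation, on each halfline $\pm\theta>0$ the quotient $L(\theta)/|\theta|$ is a strictly decreasing function of $|\theta|$ on $\Theta_\pm$ and an increasing one beyond $\Theta_\pm$.

\begin{lemma}\label{interval}
For all $\gamma>0$,
$$
I(\gamma)=\{\kappa\geq0:\ \Lambda(\kappa)\leq p\gamma/q\}=\{\kappa\in\R:\ -D_-(\gamma)\leq\kappa\leq D_+(\gamma)\} \,.
$$
\end{lemma}

\begin{proof}
Write $t=1/p'+\theta/q$ and $m=\kappa+G(z)$. Then $\kappa\in I(\gamma)$ means that
$$
K(z)-qm/p'+qmt\leq\gamma|t|^p\qquad\text{for all}\ t,z\in\R \,.
$$
Taking $t=0$ and $z\to\infty$, we see that this forces $\kappa\geq0$. For $\kappa\geq0$, optimization in $t$ turns the condition into
\begin{equation}\label{eq:vertex}
\left(\frac q{p\gamma}\right)^{\frac1{p-1}}m^{p'}\leq m-\frac{p'}qK(z)\qquad\text{for all}\ z\in\R \,.
\end{equation}
Restricted to those $z$ with $K(z)>0$, this is the condition $\Lambda(\kappa)\leq p\gamma/q$. For the other $z$ it says that $m\leq p\gamma/q$, which is then automatic, because
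\begin{equation}\label{eq:lambdalower}
\Lambda(\kappa)\geq\kappa+\sup_{z:\,K(z)>0}G(z)=\kappa+\int_\R K\,dz \,.
\end{equation}
This proves the first equality.

By continuity, $\theta=0$ may be omitted in the definition of $I(\gamma)$. This gives the second equality with the infima taken over all $\pm\theta>0$. Since $H(\theta)/|\theta|=\sup_z(K(z)/|\theta|\pm G(z))$ is nonincreasing in $|\theta|$ and $L(\theta)/|\theta|$ increases beyond $\Theta_\pm$, the infima may be restricted to $\Theta_\pm$.
\end{proof}

By the lemma, the sublevel sets of $\Lambda$ are compact. Also, $\Lambda$ is finite for large $\kappa$, and $I(\gamma)$ is empty for small $\gamma$ since $H(0)>0$. So $\Lambda$ has a positive, finite minimum, and
$$
I(\gamma)\neq\emptyset\qquad\text{if and only if}\qquad\gamma\geq\gamma_0:=\frac qp\min\Lambda \,.
$$
If $q>p$, we put $n:=q/(q-p)>1$ and
$$
S:=\int_0^\infty\big|I(\tau^{-1/n})\big|\,d\tau=\int_0^\infty\left(\frac qp\,\Lambda(\kappa)\right)^{-n}d\kappa \,.
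$$
The two integrals agree by Lemma \ref{interval} and Fubini's theorem, and $0<S<\infty$ by the above and \eqref{eq:lambdalower}. In this notation the constant in \eqref{eq:constant} is $C=\gamma_0$ if $q=p$, and
\begin{equation}\label{eq:cs}
C=\frac pq\,(nS)^{1-q/p}=\max_{E>0}\frac{E-S}{E^{q/p}}\qquad\text{if}\ q>p \,,
\end{equation}
where the maximum is attained at $E=nS$.

\begin{proof}[Proof of Theorem \ref{kernel}]
\emph{Step 1.} We prove \eqref{eq:kernel} with this constant. Since $p>1$, functions in $C_c^\infty(0,\infty)$ with integral zero are dense in $L^p(0,\infty)$. So for $u\in\F$ with $u'\in L^p$ there are $u_j\in C_c^\infty(0,\infty)$ with $u_j'\to u'$ in $L^p$, and then $u_j\to u$ pointwise. By Fatou's lemma we may therefore assume that $0\not\equiv u\in C_c^\infty(0,\infty)$. Then $w$ and $w^{p/q}$ belong to $C^1_c(\R)$.

If $q=p$, we pick $\kappa\in I(\gamma_0)$ and obtain from Lemma \ref{upper}
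$$
J[w]\leq\gamma_0E[w]-\kappa\int_\R w'\,dy=\gamma_0E[w] \,.
$$

Now let $q>p$. By homogeneity we may assume that $\max w=\gamma_0^{-n}$. For $0<\tau\leq\gamma_0^{-n}$ write
$$
I(\tau^{-1/n})=[c(\tau)-\ell(\tau),c(\tau)+\ell(\tau)] \,.
$$
The endpoints are monotone in $\tau$, so $c$ and $\ell$ are Borel functions, and $0\leq\ell\leq c\leq\tau^{-1/n}$ by \eqref{eq:lambdalower}. On $\{w>0\}$ we use the definition of $I(w^{-1/n})$ with $\theta=w'/w$ and $\kappa=c(w)+\ell(w)\sgn w'$. Since $1-1/n=p/q$, this gives
$$
w\,H(w'/w)+c(w)w'+\ell(w)|w'|\leq w^{p/q}L(w'/w) \,.
$$
The function $w^{-1/n}|w'|=\frac qp|(w^{p/q})'|$ is integrable. This justifies the substitution $\tau=w(y)$ in the integrals of $c(w)w'$ and $\ell(w)w'$ on either side of a maximum point of $w$. It yields
$$
\int_{\{w>0\}}c(w)w'\,dy=0 \,,
\qquad
\int_{\{w>0\}}\ell(w)|w'|\,dy\geq2\int_0^{\gamma_0^{-n}}\ell(\tau)\,d\tau=S \,.
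$$
Lemma \ref{upper} and \eqref{eq:cs} now give $J[w]\leq E[w]-S\leq C\,E[w]^{q/p}$.

\medskip

\emph{Step 2.} We prove sharpness for $q=p$. Every $w$ as in Lemma \ref{lower} is associated with a positive $u\in\F$. If $0<\gamma<\gamma_0$, then $I(\gamma)$ is empty, so $D_+(\gamma)+D_-(\gamma)<0$. Hence there are $\theta_\pm\in\Theta_\pm$ such that, by Lemma \ref{lower}, the function $w(y)=\min\{e^{\theta_+y},e^{\theta_-y}\}$ satisfies
$$
\gamma E[w]-J[w]\leq\sum_\pm\frac{\gamma L(\theta_\pm)-H(\theta_\pm)}{|\theta_\pm|}<0 \,.
$$

\medskip

\emph{Step 3.} We prove sharpness for $q>p$. Let $T_\pm\subset\Theta_\pm$ be finite and nonempty, and define $D^T_\pm$ like $D_\pm$, with $T_\pm$ in place of $\Theta_\pm$. For $\tau>0$ let $\theta_\pm(\tau)\in T_\pm$ be a minimizer for $\gamma=\tau^{-1/n}$. The function $D^T_\pm$ is a minimum of affine functions of $\gamma$ with slopes $L(\theta)/|\theta|$, so the slope of the minimizing one is nonincreasing in $\gamma$. As $L(\theta)/|\theta|$ is strictly decreasing in $|\theta|$ on $\Theta_\pm$, it follows that $|\theta_\pm(\tau)|$ is a nonincreasing step function of $\tau$.

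Given $\tau_0>0$, define $w$ on $\R$ by
$$
w\left(-\int_\tau^{\tau_0}\frac{d\sigma}{\sigma\,\theta_\pm(\sigma)}\right):=\tau\qquad\text{for}\ 0<\tau\leq\tau_0 \,.
$$
Then $w(0)=\tau_0$ and, except at finitely many points, $w'/w=\theta_+(w)$ on $(-\infty,0)$ and $w'/w=\theta_-(w)$ on $(0,\infty)$. By the monotonicity of $|\theta_\pm|$, Lemma \ref{lower} applies to $w$. We have
$$
E[w]=\sum_\pm\int_0^{\tau_0}\tau^{-1/n}\,\frac{L(\theta_\pm(\tau))}{|\theta_\pm(\tau)|}\,d\tau \,.
$$
Since $n>1$ and $L>0$ on $T_+$, this increases continuously from $0$ to $\infty$ with $\tau_0$. We choose $\tau_0$ such that $E[w]=nS$. By Lemma \ref{lower},
$$
E[w]-J[w]\leq\int_0^{\tau_0}(D^T_++D^T_-)(\tau^{-1/n})\,d\tau\leq\int_0^\infty(D^T_++D^T_-)_+(\tau^{-1/n})\,d\tau=:S_T \,.
$$
So the sharp constant is at least $(nS-S_T)(nS)^{-q/p}$. In view of \eqref{eq:cs}, it remains to choose $T_\pm$ such that $S_T$ is arbitrarily close to $S$.

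For $\theta_\pm\in T_\pm$ and every $z$ we have $\sum_\pm H(\theta_\pm)/|\theta_\pm|\geq K(z)\sum_\pm|\theta_\pm|^{-1}$. Hence $(D^T_++D^T_-)(\gamma)\leq c_1\gamma-c_2$ with constants $c_1,c_2>0$, and so $S_T<\infty$. Now let $T_\pm$ increase along a sequence to dense subsets of $\Theta_\pm$. Then $(D^T_++D^T_-)_+(\gamma)$ decreases to $(D_++D_-)_+(\gamma)=|I(\gamma)|$, and $S_T\to S$ by dominated convergence.
\end{proof}

\begin{remark}\label{limits}
If $0<q<p$, then \eqref{eq:kernel} fails for every $C$, as one sees from $J[w]\geq(\sup K)\int_\R w\,dy$ with $w=e^{-\epsilon|y|}$ and $\epsilon\to0$.

Log-concavity was used only in Lemma \ref{upper}, so without it \eqref{eq:constant} remains a lower bound for the sharp constant. It need not be an upper bound. For $K=\1_{\{0,z_0\}}$ the formula gives the same value as for $K=\1_{\{0\}}$, while $J[w]=2\int_\R w\,dy$ for any given compactly supported $w$ once $z_0$ is large.
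\end{remark}


\section{An application to power weights}\label{sec:power}

We first evaluate \eqref{eq:constant} for two-sided exponential kernels. For $a,b>0$ put
$$
C_{a,b}:=\min_{m\geq a}\,\max\left\{m+b,\ \frac{m^p}{\big(m-\frac1{p-1}\big)_+^{p-1}}\right\}.
$$

\begin{corollary}\label{exponential}
Let $1<p<\infty$ and $a,b>0$. Then, for all $u\in\F$,
$$
\int_0^\infty\max\left\{\sup_{0<s\leq r}\Big(\frac sr\Big)^{\frac1a}\frac{|u(s)|^p}{s^{p-1}},\ \sup_{s\geq r}\Big(\frac rs\Big)^{\frac1b}\frac{|u(s)|^p}{s^{p-1}}\right\}\frac{dr}r\leq C_{a,b}\int_0^\infty|u'|^p\,dr \,,
$$
and the constant is sharp. It equals $(p')^p$ if and only if $a\leq p'$ and $b\leq(p')^p-p'$.
\end{corollary}

Inequality \eqref{eq:flw} is the case $a=1/(p-1)$, $b=1$, which lies in the interior of this range. For $p=2$, the inequalities with only one of the two suprema are dual to integral conditions of Hille--Nehari type. Such conditions with general exponents are known in oscillation theory \cite{Lo,CKL}, and we claim no novelty for these one-sided cases.

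\begin{proof}
We apply Theorem \ref{kernel} with $q=p$ and $K(z)=\min\{e^{-z/a},e^{z/b}\}$. The point $(G(z),K(z))$ runs along the polygon from $(a+b,0)$ through $(a,1)$ to $(0,0)$, so only these three vertices matter in the definition of $H$. Writing down \eqref{eq:vertex} at the vertices, we find that $\Lambda(\kappa)$ is the maximum in the definition of $C_{a,b}$ with $m=\kappa+a$. The second term in this maximum has minimal value $(p')^p$, attained only at $m=p'$. This gives the last assertion.
\end{proof}

\begin{corollary}\label{power}
Let $1<p<\infty$ and $-1<\alpha<p-1$. Put $\delta:=\frac{p-1-\alpha}{p-1}$, $a:=\frac1{p-1}$ and $b:=\frac\delta{1+\alpha}$. Then, for all $u\in\F$,
$$
\int_0^\infty\sup_{s>0}\frac{|u(s)|^p}{\max\{r,s\}^p}\,r^\alpha\,dr\leq\delta^{-p}\,C_{a,b}\int_0^\infty|u'(r)|^p\,r^\alpha\,dr \,,
$$
and the constant is sharp. It equals the Hardy constant $\big(\frac p{p-1-\alpha}\big)^p$ if and only if $b\leq(p')^p-p'$.
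\end{corollary}

For all other $\alpha$ the left side is infinite unless $u\equiv0$. For $p=2$ one computes $C_{1,b}=b^2/(b-1)$ when $b>2$, so the sharp constant is
$$
\frac4{(1-\alpha)^2}\quad\text{if}\ -\frac13\leq\alpha<1 \,,
\qquad\qquad
\frac1{2|\alpha|(1+\alpha)}\quad\text{if}\ -1<\alpha<-\frac13 \,.
$$

\begin{proof}
Write $u(r)=\tilde u(r^\delta)$. The left side becomes $\delta^{-1}$ times the left side in Corollary~\ref{exponential} for $\tilde u$, and $\int_0^\infty|u'|^pr^\alpha\,dr=\delta^{p-1}\int_0^\infty|\tilde u'|^p\,d\rho$.
\end{proof}

The same substitution carries Theorem \ref{main} to higher dimensions.

\begin{corollary}\label{higher}
Let $d\geq1$, $1<p<\infty$ with $p\neq d$, and $\delta:=\frac{p-d}{p-1}$. Then, for all $\psi\in C^1_c(\R^d\setminus\{0\})$,
$$
\int_{\R^d}\sup_{t>0}\frac{|\psi(tx)|^p}{\big(\frac1p+\frac{t^\delta}{p'}\big)^p}\,\frac{dx}{|x|^p}\leq\left|\frac p{p-d}\right|^p\int_{\R^d}\left|\frac x{|x|}\cdot\nabla\psi(x)\right|^pdx \,.
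$$
\end{corollary}

The choice $t=1$ gives the classical Hardy inequality, so the constant is sharp. If $p>d$, then $\frac1p+\frac{t^\delta}{p'}\leq\max\{1,t\}$. The corollary therefore implies the main inequality of \cite{RRS}, in which the kernel is $\max\{1,t\}^{-p}$ and the suprema over $t\leq1$ and $t\geq1$ are taken separately, after the angular integration.

\begin{proof}
For a unit vector $\omega$ we apply \eqref{eq:main} to $u(\rho)=\psi(\rho^{1/\delta}\omega)$ and substitute $\rho=r^\delta$ and $s=(tr)^\delta$. This gives
$$
|\delta|\int_0^\infty\sup_{t>0}\frac{|\psi(tr\omega)|^p}{\big(\frac1p+\frac{t^\delta}{p'}\big)^p}\,r^{d-1-p}\,dr\leq(p')^p\,|\delta|^{1-p}\int_0^\infty|\omega\cdot\nabla\psi(r\omega)|^p\,r^{d-1}\,dr \,.
$$
Integration with respect to $\omega$ completes the proof.
\end{proof}


\end{document}
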